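\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ppt}{ppt}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cone}{cone}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Counting planar triangulations via local cones and ascents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of $n$ points in the plane has at most exponentially many triangulations, and finding the best base is a long-standing problem. The best upper bound so far is $30^n$, due to Sharir and Sheffer. We lower it by an argument that resembles a feature of brick polyhedra that Ceballos and M\"uller exploited to realize $\nu$-associahedra: a face is recorded by its minimal vertex together with a set of ascents.

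More precisely, we prove that $n$ points in general position have at most $(300/11)^n<27.28^n$ triangulations. A companion argument shows that they have at most $45^n$ pointed pseudotriangulations and $O(41.88^n)$ simple polygons. The previous bases were $89.1$ and $54.55$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies the problem of counting crossing-free graphs on a planar point set.

The problem goes back to Newborn and Moser~\cite{NM80}, who asked how many simple polygons can have the same $n$ vertices. Ajtai, Chv\'atal, Newborn and Szemer\'edi~\cite{ACNS82} proved that the number of all crossing-free graphs is at most exponential. Later work concentrated on triangulations, from which most other bounds are derived. Santos and Seidel~\cite{SS03} obtained $59^n$. Sharir and Welzl~\cite{SW06} reached $43^n$ with a charging scheme, in which a vertex shares a charge equally among all the ways of flipping its degree down to three. Sharir and Sheffer~\cite{SS11} optimized this scheme to get $30^n$, and observed that it cannot give a base below $28\frac{17}{28}$.

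Our argument has a parallel in a different area. Ceballos and M\"uller~\cite{CM25} realized the $\nu$-associahedron as the complex of bounded faces of a brick polyhedron of Jahn and Stump~\cite{JS23}. The local cone at a vertex of this polyhedron is generated by a configuration of roots, and the positions that cannot be flipped account for the unbounded directions. Consequently, every face has a unique minimal vertex, which is recognized by local conditions. The bounded faces are then indexed by pairs $(T,A)$, where $T$ is a vertex and $A$ is an \emph{arbitrary} set of ascents of $T$.

We use a similar mechanism for the hole that appears when a point is deleted from a triangulation. It leads to the following bases of exponential bounds, compared here with the best ones known to us.

\begin{center}
\begin{tabular}{l|c|c|c}
 & lower bound & previous upper bound & this paper\\ \hline
triangulations & $9.08$ \cite{RW23} & $30$ \cite{SS11} & $27.28$\\
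pointed pseudotriangulations & $12$ \cite{AOSS08} & $89.1$ \cite{BSS13} & $45$\\
simple polygons & $4.64$ \cite{GNT00} & $54.55$ \cite{SSW13} & $41.88$
\end{tabular}
\end{center}

The true growth rates remain unknown, and we do not determine them. Our contributions are the following.
\begin{enumerate}
\item \emph{Triangulations.} We send the whole charge of a vertex to the minimal triangulation of its hole. The triangulations that charge a given one are then exactly the ideals of a forest of ascents. The estimate reduces to a short inequality about binary forests, and passes the barrier of~\cite{SS11} (Theorem~\ref{thm:main}).
\item \emph{Pseudotriangulations and polygons.} Pointed pseudotriangulations are the facets of a subword complex~\cite{PP12}. We bound their number directly, whereas the earlier bound went through triangulations. Simple polygons give faces of this complex with many vertices, which yields the third bound (Theorems~\ref{thm:ppt} and~\ref{thm:poly}).
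\end{enumerate}

\section{Local cones and ascents}

All point sets in this paper are finite subsets of the plane with no three points on a line. A small perturbation does not change the numbers that we study, so we also assume that no four points lie on a circle.

Let $R$ be a simple polygon with vertex set $V$, and let $T$ be a triangulation of $R$ by diagonals. For $h\in\R^V$, let $g_{T,h}\colon R\to\R$ be the function that agrees with $h$ on $V$ and is affine on each triangle of $T$. The next two notions play the roles of the brick vector and the root function.

\begin{definition}[Area vector \cite{GKZ94}]
The \emph{area vector} $a(T)\in\R^V$ has as its $v$th entry one third of the total area of the triangles of $T$ incident to $v$. Thus $\langle a(T),h\rangle=\int_R g_{T,h}$.
\end{definition}

\begin{definition}[Roots and ascents]
Let $e=uv$ be a diagonal of $T$, with adjacent triangles $uvx$ and $uvy$. The segment $xy$ meets the line $uv$ in a point
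\[
\lambda x+(1-\lambda)y=\mu u+(1-\mu)v,\qquad 0<\lambda<1.
\]
The \emph{root} of $e$ is $r(T,e):=\lambda\delta_x+(1-\lambda)\delta_y-\mu\delta_u-(1-\mu)\delta_v$, where $(\delta_v)$ is the standard basis of $\R^V$. Let $\eta\in\R^V$ be given by $\eta_v=\|v\|^2$. We call $e$ an \emph{ascent} if $\langle r(T,e),\eta\rangle>0$, and a \emph{descent} otherwise.
\end{definition}

The function $g_{T,h}$ is convex across $e$ if and only if $\langle r(T,e),h\rangle\ge0$. We have $\langle r(T,e),\eta\rangle\neq0$ because $u,v,x,y$ are not cocircular. The diagonal $e$ can be flipped to $xy$ if and only if $0<\mu<1$, and then the root of $xy$ is $-r(T,e)$. Being an ascent depends only on the two adjacent triangles, so the notion also applies to the inner edges of a triangulation of a point set.

\begin{proposition}[Local cone property]\label{prop:cone}
Let $T$ and $\widetilde T$ be triangulations of $R$. If $\langle r(T,e),h\rangle\ge0$ for all diagonals $e$ of $T$, then $g_{T,h}\le g_{\widetilde T,h}$. In particular,
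\[
a(\widetilde T)-a(T)\in\cone\{r(T,e)\mid e\text{ a diagonal of }T\}.
\]
\end{proposition}

\begin{proof}
The function $g_{T,h}$ is convex on every convex subset of $R$, in particular on each triangle of $\widetilde T$. On such a triangle $g_{\widetilde T,h}$ is affine and has the same values at the vertices. This proves the inequality. Integrating it and applying Farkas' lemma gives the second claim.
\end{proof}

As in a brick polyhedron, the directions that do not come from flips always point upwards.

\begin{lemma}\label{lem:rigid}
A diagonal that cannot be flipped is an ascent.
\end{lemma}

\begin{proof}
By symmetry assume $\mu<0$. Then $(1-\mu)v=\lambda x+(1-\lambda)y-\mu u$ expresses $v$ as a convex combination of $x,y,u$. The claim follows from the strict convexity of $\|\cdot\|^2$.
\end{proof}

\begin{proposition}[Minimal triangulation]\label{prop:min}
Every simple polygon has exactly one triangulation all of whose diagonals are ascents.
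\end{proposition}

\begin{proof}
Let $T$ minimize $\langle a(T),\eta\rangle$. A descent of $T$ could be flipped by Lemma~\ref{lem:rigid}. By Proposition~\ref{prop:cone}, applied to the quadrilateral of the flip, this would decrease $\langle a(T),\eta\rangle$. So $T$ has only ascents. If $\widetilde T$ also has only ascents, then $g_{T,\eta}=g_{\widetilde T,\eta}$ by Proposition~\ref{prop:cone}. The creases of this function are the diagonals of $T$ and also those of $\widetilde T$, so $T=\widetilde T$.
\end{proof}

\begin{remark}
Ascents are the locally Delaunay edges, and the minimal triangulation is the constrained Delaunay triangulation~\cite{LL86,Che89}. So Proposition~\ref{prop:min} is classical. We use it to index regions by a minimal element and a set of its ascents, much as faces are indexed in~\cite{CM25}.
\end{remark}

\section{Triangulations and pointed pseudotriangulations}

A \emph{graph on $P$} is a set of segments with endpoints in $P$. A \emph{triangulation} of $P$ is a maximal crossing-free graph on $P$. We write $\tr(P)$ for their number, and $\poly(P)$ for the number of simple polygons with vertex set $P$.

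\begin{definition}[Pointed pseudotriangulation \cite{PV96,Str05}]
A vertex of a graph is \emph{pointed} if its edges point into a common open half-plane. We call a graph \emph{admissible} if it is crossing-free and all its vertices are pointed. A \emph{pseudotriangle} is a simple polygon with exactly three convex vertices, its \emph{corners}. A \emph{pointed pseudotriangulation} of $P$ is an admissible graph that subdivides the convex hull of $P$ into pseudotriangles and has all of $P$ as vertices. We write $\ppt(P)$ for their number.
\end{definition}

A line is \emph{tangent} to a pseudotriangle if it passes through a corner and separates the two edges there, or passes through a reflex vertex and does not separate them. The following facts are standard; see also the survey~\cite{RSS08}.

\begin{theorem}[\cite{PV96,Str05,OS05,PP12}]\label{thm:facts}
Let $P$ have $m\ge3$ points.
\begin{enumerate}
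\item A crossing-free graph on $P$ with $j$ non-pointed vertices has at most $2m-3+j$ edges.
\item The maximal admissible graphs on $P$ are the pointed pseudotriangulations. Each has $2m-3$ edges.
\item For every edge $f$ of a pointed pseudotriangulation $T$ that is not a hull edge, there is a unique segment $g\ne f$ such that $T-f+g$ is a pointed pseudotriangulation. We call $g$ the \emph{flip} of $f$.
\item Two disjoint pseudotriangles have exactly one common tangent.
\end{enumerate}
\end{theorem}

\begin{definition}[Framed set]
A point set is \emph{framed} if its convex hull is a triangle. Its other points are called \emph{inner}. For a fixed inner point $p$, a \emph{spoke} is a segment incident to $p$, and $T-p$ denotes the graph $T$ without its spokes.
\end{definition}

\begin{observation}\label{obs:frame}
Any set $P_0$ of $n$ points is the set of inner points of a framed set $P$. A triangulation of $P_0$ extends to one of $P$ and, by maximality, is the restriction of this extension to $P_0$. Hence $\tr(P_0)\le\tr(P)$. In the same way $\ppt(P_0)\le\ppt(P)$.
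\end{observation}

\section{The ascent forest}

In this section we delete a point from a triangulation and describe exactly which triangulations give the same result. Fix a framed set $P$ and an inner point $p$.

\begin{definition}[Deletion map]
Let $T$ be a triangulation of $P$. The triangles incident to $p$ form a simple polygon, the \emph{hole} of $p$. Let $\pi_p(T)$ be the triangulation of $P\setminus p$ obtained from $T-p$ by filling the hole with its minimal triangulation.
\end{definition}

\begin{definition}[Ascent forest]
Let $T'$ be a triangulation of $P\setminus p$, and let $\Delta_0$ be its triangle containing $p$. We build a rooted forest $F(T')$ recursively. The three sides of $\Delta_0$ are the candidates for roots. Let $e$ be a candidate that is not a hull edge, and let $\Delta$ be the triangle on the side of $e$ facing away from $p$, with third vertex $x$. Then $e$ becomes a node if
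\begin{enumerate}
\item $e$ is an ascent of $T'$, and
\item the segment $px$ crosses $e$.
\end{enumerate}
In this case the other two sides of $\Delta$ are the candidates for children of $e$.
\end{definition}

Without condition (1), this is the flip-tree of Sharir and Welzl~\cite{SW06}. The forest $F(T')$ has at most three trees, and each node has at most two children. An \emph{ideal} of a rooted forest is a finite, possibly empty, set of nodes that is closed under taking parents.

\begin{proposition}\label{prop:fiber}
The forest $F(T')$ is finite, and $T\mapsto A:=T'\setminus T$ is a bijection from $\pi_p^{-1}(T')$ to the ideals of $F(T')$. Moreover, $\deg_T(p)=|A|+3$.
\end{proposition}

\begin{proof}
For an ideal $A$, let $R_A$ be the union of $\Delta_0$ and the triangles behind the nodes in $A$. We claim that $R_A$ is a simple polygon with $|A|+3$ vertices, that $p$ lies strictly on the inner side of all its edges, and that $A$ is its set of diagonals in $T'$. This holds for $A=\emptyset$. Suppose we add a node $e=uv$, which is an edge of the current polygon. By condition (2), the new triangle lies in the cone with apex $p$ spanned by $u$ and $v$, and it lies beyond $e$. The current polygon meets this cone exactly in the triangle $puv$. So the claim persists. In particular the triangles of $R_A$ are distinct, and the forest is finite.

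Replace the edges in $A$ by the spokes to all vertices of $R_A$. This gives a triangulation $T$ of $P$ with hole $R_A$ and $\deg_T(p)=|A|+3$. All edges in $A$ are ascents, so $\pi_p(T)=T'$ by the uniqueness in Proposition~\ref{prop:min}. Distinct ideals give distinct holes.

Conversely, let $\pi_p(T)=T'$. Then $A=T'\setminus T$ is the set of diagonals of the minimal triangulation of the hole, so it consists of ascents. Root the dual tree of this triangulation at $\Delta_0$. Consider a triangle entered through $e\in A$, with third vertex $x$. The spoke $px$ lies in the hole and $e$ separates $p$ from $x$ there, so $px$ crosses $e$. Hence $A$ is an ideal, and the hole is $R_A$.
\end{proof}

\begin{example}
Let $\Delta_0$ have vertices $u=(0,0)$, $v=(4,0)$, $w=(2,3)$, and let $p=(1,1)$. Let $uvx$ be the triangle behind $uv$. If $x=(2,-3)$, then $uv$ is a root of $F(T')$. If $x=(2,-1)$, then $px$ still crosses $uv$, but $uv$ is a descent and is not a node. In the second case, a triangulation with hole $uxvw$ is sent by $\pi_p$ to a triangulation containing $wx$.
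\end{example}

\section{An upper bound via ascents}

We can now state our main result.

\begin{theorem}\label{thm:main}
Every set $P_0$ of $n$ points in general position satisfies
\[
\tr(P_0)\le(300/11)^n .
\]
\end{theorem}

The proof has three steps:
\begin{enumerate}
\item Bound the average size of an ideal in a forest from below (Lemma~\ref{lem:mean}).
\item Bound the total charge of the ideals of a binary forest (Proposition~\ref{prop:charge}).
\item Sum these charges over all fibers of all deletion maps (Section~\ref{sec:mainproof}).
\end{enumerate}

\subsection{Ideals of forests}

For a finite rooted forest $F$, let $|F|$ be its number of nodes, $N(F)$ its number of ideals, and $m(F)$ their average size. Over the trees of $F$, the quantity $N$ is multiplicative and $m$ is additive. If $F$ is a tree and $F'$ is obtained by deleting its root, then
\begin{equation}\label{eq:rec}
N(F)=1+N(F'),\qquad m(F)=\Bigl(1-\frac1{N(F)}\Bigr)\bigl(1+m(F')\bigr).
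\end{equation}

\begin{lemma}\label{lem:mean}
We have $m(F)\ge|F|/2$.
\end{lemma}

\begin{proof}
We use induction on $k=|F|$. By additivity we may assume that $F$ is a tree. It has at least $k+1$ ideals, so \eqref{eq:rec} gives $m(F)\ge\frac{k}{k+1}\bigl(1+\frac{k-1}2\bigr)=\frac k2$.
\end{proof}

\subsection{The charge of a forest}

We define the \emph{charge} of $F$ as
\[
\Psi(F):=\sum_{A\text{ ideal of }F}\bigl(41-10|A|\bigr)=N(F)\bigl(41-10\,m(F)\bigr).
\]

\begin{proposition}\label{prop:charge}
If $F$ has at most three trees and each node has at most two children, then $\Psi(F)\le300$.
\end{proposition}

\begin{proof}
We use induction on $|F|$. Roots have depth $1$. For a leaf $v$ of depth $j$, let $F_v$ be the forest obtained by deleting the $j$ nodes on the path from the root to $v$. The ideals containing $v$ are the unions of this path with an ideal of $F_v$. Therefore
\[
\Psi(F)=\Psi(F-v)+N(F_v)\bigl(41-10j-10\,m(F_v)\bigr).
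\]
If the last term is nonpositive for some leaf, we are done by induction. So assume that it is positive for all leaves. By Lemma~\ref{lem:mean}, every leaf then satisfies $10j+5|F_v|<41$.

\emph{Case 1: some leaf has depth $j\ge3$.} Then either $j=3$ and $|F_v|\le2$, or $j=4$ and $|F_v|=0$. So $F$ consists of a path of three nodes starting at a root, and at most two further nodes. An ideal is determined by an initial segment of this path and a subset of the further nodes. The numbers of ideals of each size are thus at most the coefficients of
\[
(1+z+z^2+z^3)(1+z)^2=1+3z+4z^2+4z^3+3z^4+z^5 .
\]
Discarding the negative term, we get $\Psi(F)\le41+3\cdot31+4\cdot21+4\cdot11+3\cdot1=265$.

\emph{Case 2: all leaves have depth at most $2$.} Regard $F$ as three trees, each of which is empty or a root with $0$, $1$ or $2$ children. By \eqref{eq:rec}, the pair $(N,10m)$ of such a tree is $(1,0)$, $(2,5)$, $(3,10)$ or $(5,16)$. The table lists $\Psi(F)$ for the twenty possible triples of values of $N$.
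\[
\begin{array}{cr|cr|cr|cr}
(1,1,1)&41 &(3,2,1)&156&(2,2,2)&208&(5,5,2)&200\\
(2,1,1)&72 &(5,2,1)&200&(3,2,2)&252&(3,3,3)&297\\
(3,1,1)&93 &(3,3,1)&189&(5,2,2)&300&(5,3,3)&225\\
(5,1,1)&125&(5,3,1)&225&(3,3,2)&288&(5,5,3)&-75\\
(2,2,1)&124&(5,5,1)&225&(5,3,2)&300&(5,5,5)&-875
\end{array}
\]
All entries are at most $300$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

By Observation~\ref{obs:frame}, it is enough to prove $\tr(P)\le(300/11)^n$ for framed sets $P$ with $n$ inner points. This is clear for $n=0$, so let $n\ge1$.

Fix an inner point $p$. Grouping the triangulations $T$ of $P$ by their images $T'=\pi_p(T)$, Propositions~\ref{prop:fiber} and~\ref{prop:charge} give
\begin{equation}\label{eq:one}
\sum_{T}\Bigl(41-10\bigl(\deg_T(p)-3\bigr)\Bigr)=\sum_{T'}\Psi(F(T'))\le300\,\tr(P\setminus p).
\end{equation}
A triangulation of $P$ has $3n+3$ edges, and each hull vertex has degree at least $2$. So the inner degrees sum to at most $6n$. Summing \eqref{eq:one} over all inner points, we obtain
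\begin{equation}\label{eq:all}
11n\,\tr(P)\le300\sum_p\tr(P\setminus p).
\end{equation}
The theorem follows by induction on $n$. \qed

\begin{corollary}
In a uniformly random triangulation of a framed set with $n$ inner points, the expected number of inner vertices of degree $3$ is at least $11n/300$.
\end{corollary}

\begin{proof}
Exactly $\tr(P\setminus p)$ triangulations have $\deg(p)=3$. Apply \eqref{eq:all}.
\end{proof}

\begin{corollary}
A set of $n$ points in general position has $O(128.25^n)$ crossing-free spanning trees and $O(145.95^n)$ crossing-free forests.
\end{corollary}

\begin{proof}
By~\cite{HSS+13}, these numbers are at most $O(4.7022^n)$ and $O(5.3514^n)$ times the maximum number of triangulations of $n$ points.
\end{proof}

\begin{question}
The forests of types $(5,2,2)$ and $(5,3,2)$ are both tight in Proposition~\ref{prop:charge}. Their average ideal sizes, $2.6$ and $3.1$, lie on either side of $3$, so no other affine function of the degree improves this argument. Can one show that such forests cannot dominate at almost all inner points at once?
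\end{question}

\section{Pseudotriangulations and polygons}

We now turn to pointed pseudotriangulations. Deleting a point again leaves a face of a complex. This time all inner edges can be flipped, so the face has many vertices, and we use many of them instead of only the minimal one.

\begin{theorem}\label{thm:ppt}
Every set $P_0$ of $n$ points in general position satisfies $\ppt(P_0)\le45^n$.
\end{theorem}

\begin{theorem}\label{thm:poly}
Every set $P_0$ of $n\ge3$ points in general position satisfies
\[
\poly(P_0)\le4\Bigl(\frac{45}{2}\sqrt[4]{12}\Bigr)^n<4\cdot41.88^n .
\]
\end{theorem}

For comparison, inserting Theorem~\ref{thm:main} into the reductions of~\cite{BSS13} and~\cite{SSW13} gives only bases of about $81$ and $49.6$. Throughout this section, $P$ is a framed set with $n$ inner points.

\subsection{Faces have many vertices}

The next lemma is a standard property of flag pseudomanifolds, cf.~\cite{Ath11}, and for $L=\emptyset$ it is close to a bound in~\cite{AOSS08}. We prove it for completeness.

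\begin{lemma}\label{lem:flag}
Let $H$ be a graph on $P$ that contains the hull edges and has no isolated vertex. Let $L$ be disjoint from $H$ with $H\cup L$ admissible, and put $k=2|P|-3-|H|$. Then at least $2^{k-|L|}$ pointed pseudotriangulations contain $H$ and are disjoint from $L$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Take a pointed pseudotriangulation $T\supseteq H\cup L$ and an edge $f\in T\setminus H$, with $f\in L$ if $L\neq\emptyset$. Let $g$ be the flip of $f$.

We claim that $H+f+g$ is not admissible. Indeed, $T+g$ is not admissible, while $T$ and $T-f+g$ are. So either $f$ crosses $g$, and we are done, or $T+g$ has a non-pointed vertex $v$. Choose $h\in H$ incident to $v$. On each side of $h$, take the edge of $T+g$ at $v$ that makes the largest angle with $h$. These two edges and $h$ do not lie in a half-plane. This triple must then contain both $f$ and $g$, which proves the claim.

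If $L\ne\emptyset$, apply the induction hypothesis to $H+g$ and $L-f$. By the claim, the resulting graphs also avoid $f$. If $L=\emptyset$, apply it to $H+f$ and to $H+g$. By the claim, the two resulting families are disjoint.
\end{proof}

\subsection{Spokes}

Fix an inner point $p$ and write $P'=P\setminus p$. A spoke $s$ is \emph{compatible} with an admissible graph $G$ on $P'$ if $G+s$ is admissible. Distinct spokes meet only at $p$. So adding any set of compatible spokes to $G$ gives a crossing-free graph in which only $p$ can fail to be pointed.

\begin{observation}\label{obs:wedge}
Suppose that $s=pq$ crosses no edge of $G$ but is not compatible with $G$. Then the prolongation of $s$ beyond $q$ lies inside the convex angle spanned by the edges of $G$ at $q$. A subgraph of $G$ is compatible with $s$ if and only if all its edges at $q$ lie on one side of the line $pq$.
\end{observation}

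The spokes compatible with a pointed pseudotriangulation $T'$ of $P'$ are called \emph{free} for $T'$. The following is well known, see~\cite{AAKS04}.

\begin{lemma}\label{lem:free}
There are exactly three free spokes for $T'$, and they do not lie in a half-plane. Hence exactly $3\ppt(P')$ pointed pseudotriangulations of $P$ have $\deg(p)=2$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:facts}, we can extend $T'$ to $P$ by exactly two edges, and these must be spokes. Flipping one of them gives a third free spoke. By the edge count, no three free spokes lie in a half-plane. Among any four spokes, three do lie in a half-plane. The last claim follows, since deleting a vertex of degree $2$ leaves an admissible graph with $2|P'|-3$ edges.
\end{proof}

Let $T$ be a pointed pseudotriangulation of $P$. List its spokes counterclockwise as $s_1,\dots,s_d$, so that the reflex angle at $p$ goes from $s_d$ to $s_1$. We call $s_1$ the \emph{first} and $s_d$ the \emph{last} spoke, and put $i(T)=d-2$. A \emph{completion} of $T$ is a pointed pseudotriangulation $T'\supseteq T-p$ of $P'$. It satisfies $|T'\setminus T|=i(T)$. Note that $T-p$ is connected, because all faces of $T$ are bounded by simple cycles.

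Let $N^+(T)$ and $N^-(T)$ be the numbers of completions for which $s_1$, respectively $s_d$, is free.

\begin{lemma}\label{lem:support}
We have $N^+(T)\,N^-(T)\ge2^{i(T)}$.
\end{lemma}

\begin{proof}
Let $G=T-p$ and $i=i(T)$. By Theorem~\ref{thm:facts}(1), at most $d+1$ spokes are compatible with $G$. By Lemma~\ref{lem:free}, any completion has a free spoke $s_0\notin T$. So the compatible spokes are exactly $s_0,s_1,\dots,s_d$. Since $T+s_0$ is not pointed at $p$, the line of $s_0$ separates $s_1,\dots,s_c$ from $s_{c+1},\dots,s_d$ for some $1\le c<d$.

The graph $H=G+s_0+s_1$ is admissible and has $2|P|-3-i$ edges. The only spokes that can be added to it are those in $L=\{s_2,\dots,s_c\}$, and $H\cup L$ is admissible. By Lemma~\ref{lem:flag}, at least $2^{i-(c-1)}$ pointed pseudotriangulations contain $H$ and no further spoke. Deleting $p$ from them gives distinct completions for which $s_1$ is free. So $N^+(T)\ge2^{i-(c-1)}$, and symmetrically $N^-(T)\ge2^{i-(d-c-1)}$. The two exponents sum to $i$.
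\end{proof}

\begin{lemma}\label{lem:leaf}
Let $T'$ be a completion of $T$, and suppose $i(T)\ge1$. Then some spoke of $T$ that is not free for $T'$ has its flip in $T'\setminus T$.
\end{lemma}

\begin{proof}
Let $G=T-p$. Since $G$ is connected, the edges of $T'\setminus G$ form a forest in the dual graph of $T'$. This forest has at least two leaves, so some leaf $\Delta$ does not contain $p$. The pseudotriangle $\Delta$ has exactly one edge $f\notin G$. We claim that every spoke $s=pq$ of $T$ that is not compatible with $G+f$ spans a tangent of $\Delta$.

Suppose that $s$ crosses $f$. It crosses no other edge of $\Delta$, so $q$ is a vertex of $\Delta$, and $s$ reaches it from inside. Both edges of $\Delta$ at $q$ are in $G$. If $q$ is a corner, the line $pq$ separates them. If $q$ is reflex, it does not, because $G+s$ is pointed at $q$. In both cases the line is tangent.

Suppose that $s$ does not cross $f$. Then $s$ avoids the interior of $\Delta$. By Observation~\ref{obs:wedge}, $f$ is incident to $q$, and the line $pq$ separates $f$ from the other edge of $\Delta$ at $q$. Moreover, the convex angle between these two edges contains the prolongation of $s$, so their reflex angle contains $s$. Hence $q$ is a corner of $\Delta$, and the line is again tangent.

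At most one tangent of $\Delta$ passes through $p$. Indeed, two such lines would both be tangent to a suitable tiny triangle with a corner at $p$, contradicting Theorem~\ref{thm:facts}(4). So at most one spoke $s$ of $T$ is not compatible with $G+f$. By the maximality of $T$ there is exactly one. It is not free for $T'$, and $T-s+f$ is admissible, so $f$ is the flip of $s$.
\end{proof}

\subsection{Open edges}

The next notion replaces the ascent forest.

\begin{definition}[Open edge]
An edge $f$ of $T-p$ that is not a hull edge is \emph{$+$open} if
\begin{enumerate}
\item[(O1)] its flip in $T$ is a spoke lying counterclockwise from $s_1$ at an angle less than $\pi$, or
\item[(O2)] it is incident to a neighbor of $p$ that has degree $2$ in $T$.
\end{enumerate}
The \emph{$-$open} edges are defined in the same way, measuring clockwise from $s_d$. We write $o^+(T)$ and $o^-(T)$ for their numbers.
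\end{definition}

The following is an inequality of Kraft type. Disjoint intervals of a Boolean lattice are used in a similar way in Reimer's theorem on union-closed families~\cite{Rei03}.

\begin{proposition}\label{prop:kraft}
Let $\alpha,\beta>0$ with $\alpha+\beta=1$. For either sign,
\[
\sum_T N^\pm(T)\,\alpha^{i(T)}\beta^{o^\pm(T)}\le3\ppt(P'),
\]
where $T$ runs over the pointed pseudotriangulations of $P$.
\end{proposition}

\begin{proof}
By symmetry we consider the sign $+$. Fix a pointed pseudotriangulation $T'$ of $P'$ and one of its three free spokes $t$. Let $\mathcal F$ be the set of all $T$ that have $T'$ as a completion and $t$ as first spoke. It suffices to prove that
\begin{equation}\label{eq:kraft}
\sum_{T\in\mathcal F}\alpha^{i(T)}\beta^{o^+(T)}\le1.
\end{equation}
All spokes of all members of $\mathcal F$ lie in a common open half-plane. Write $A(T)=T'\setminus T$. If two members of $\mathcal F$ have the same set $A$, then their union is admissible, so they are equal.

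Let $X\subseteq T'$ contain each edge independently with probability $\alpha$. For $T\in\mathcal F$, let $E_T$ be the event that $X$ contains $A(T)$ and no $+$open edge of $T$. Its probability is $\alpha^{i(T)}\beta^{o^+(T)}$. So \eqref{eq:kraft} follows if these events are pairwise disjoint. Let $T\neq\widetilde T$ be in $\mathcal F$, where we may assume $A(\widetilde T)\not\subseteq A(T)$. It is enough to find a $+$open edge of $T$ in $A(\widetilde T)$.

Applying Lemma~\ref{lem:leaf} repeatedly gives a sequence $T_0,\dots,T_\ell=\widetilde T$ in $\mathcal F$ with $A(T_0)=\emptyset$, in which each step removes one edge of $T'$ and adds one spoke. Let $T_{j+1}=T_j-f+s$ be the first step that removes an edge $f\notin A(T)$. Then $f\in A(\widetilde T)$, so $f$ is not a hull edge. With $G=T-p$ and $G_j=T_j-p$, we have $f\in G\subseteq G_j$. The spoke $s$ is compatible with $G_j-f$, and hence with $G-f$. It is not compatible with $G_j$, since $T_j$ is maximal.

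If $s\notin T$, then $T-f+s$ is admissible, so $f$ satisfies (O1).

If $s=pq\in T$, then $s$ does not cross $f$, so it crosses no edge of $G_j$. By Observation~\ref{obs:wedge}, $f$ is incident to $q$, and the line $pq$ separates $f$ from all other edges of $G_j$ at $q$. Since $G$ contains $f$ and is compatible with $s$, it contains none of those other edges. So $q$ has degree $2$ in $T$, and $f$ satisfies (O2).
\end{proof}

\subsection{Proof of Theorems~\ref{thm:ppt} and~\ref{thm:poly}}

\begin{proof}[Proof of Theorem~\ref{thm:ppt}]
Let $n\ge1$, and let $T$ be a uniformly random pointed pseudotriangulation of $P$. For an inner point $p$, let $x_p$ be the probability that $\deg_T(p)=2$. By Lemma~\ref{lem:free},
\[
x_p=3\ppt(P\setminus p)/\ppt(P).
\]
We show that $x:=\max_p x_p$ exceeds $1/15$. Then $\ppt(P)<45\ppt(P\setminus p)$ for some $p$, and the theorem follows by induction and Observation~\ref{obs:frame}.

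Fix $p$, and let $i_p=\deg_T(p)-2$. Let $u_p$ be the number of neighbors of $p$ of degree $2$. Among the edges of $T-p$ whose flip is a spoke, let $\rho_{\rm in}$ count those whose flip lies between $s_1$ and $s_d$, and let $\rho_{\rm out}$ count the others. An edge counted by $\rho_{\rm out}$ satisfies (O1) for only one of the two signs. Hence
\[
o^++o^-\le2\rho_{\rm in}+\rho_{\rm out}+2u_p .
\]
Now we count these flips from the other end. A flip counted by $\rho_{\rm in}$ produces a spoke that is neither first nor last. A flip counted by $\rho_{\rm out}$ produces a first or last spoke, and makes $\deg(p)\ge3$. Since flips are reversible, $\E[\rho_{\rm in}]\le\E[i_p]$ and $\E[\rho_{\rm out}]\le2(1-x_p)$. Therefore
\begin{equation}\label{eq:open}
\tfrac12\E[o^++o^-]\le\E[i_p]+1-x_p+\E[u_p].
\end{equation}

Take $\alpha=2/5$ and $\beta=3/5$. Proposition~\ref{prop:kraft} says that $x_p\ge\E[N^\pm\alpha^{i_p}\beta^{o^\pm}]$. Take logarithms, apply Jensen's inequality, and average over the two signs. With Lemma~\ref{lem:support} and \eqref{eq:open}, this gives
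\begin{equation}\label{eq:log}
\ln x_p\ge\E[i_p]\ln(\sqrt2\,\alpha)+\bigl(\E[i_p]+1-x_p+\E[u_p]\bigr)\ln\beta .
\end{equation}

Finally we average over $p$. The graph $T$ has $2n+3$ edges, so the inner degrees sum to at most $4n$, and $\sum_p i_p\le2n$. A vertex of degree $2$ with an inner neighbor is itself inner, so $\sum_p\E[u_p]\le2\sum_px_p$. Both logarithms on the right of \eqref{eq:log} are negative. Hence
\[
\ln x\ge\ln(2\alpha^2)+(3+x)\ln\beta,\qquad\text{that is,}\qquad x\,(5/3)^x\ge\frac{216}{3125}=\frac{1.0368}{15}.
\]
We have $1.0368^{15}>1+15\cdot0.0368+105\cdot0.0368^2>5/3$. So the last inequality fails for $x\le1/15$, as required.
\end{proof}

The last proof follows the method of Sharir, Sheffer and Welzl~\cite{SSW13}, with pointed pseudotriangulations in place of triangulations.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Kasteleyn's theorem~\cite{Kas67}, the squared number of perfect matchings of a planar graph is the determinant of a signing of its adjacency matrix. By the inequalities of Hadamard and of the arithmetic and geometric means, a planar graph with $m$ vertices and average degree at most $c$ thus has at most $c^{m/4}$ perfect matchings.

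Let $K$ be a planar graph with $m$ vertices and at most $2m$ edges. If $m$ is even, a Hamiltonian cycle is the union of a perfect matching $M$ of $K$ and a perfect matching of $K\setminus M$. These two graphs have average degree at most $4$ and $3$, so $K$ has at most $12^{m/4}$ Hamiltonian cycles. If $m$ is odd, subdividing an edge shows that at most $12^{(m+1)/4}$ Hamiltonian cycles pass through it. Each cycle uses $m$ of the at most $2m$ edges. So in all cases $K$ has at most $4\cdot12^{m/4}$ Hamiltonian cycles.

Now let $P$ be a framed set with inner points $P_0$. We count the pairs $(C,T)$, where $C$ is a simple polygon with vertex set $P_0$ and $T\supseteq C$ is a pointed pseudotriangulation of $P$. The union of $C$ with the three hull edges is admissible, has no isolated vertex, and has $n+3$ edges. By Lemma~\ref{lem:flag} with $k=n$ and $L=\emptyset$, each $C$ lies in at least $2^n$ pairs. The restriction of $T$ to $P_0$ is planar and has at most $2n$ edges, so each $T$ lies in at most $4\cdot12^{n/4}$ pairs. The proof of Theorem~\ref{thm:ppt} gave $\ppt(P)\le45^n$. Therefore
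\[
2^n\poly(P_0)\le4\cdot12^{n/4}\cdot45^n .\qedhere
\]
\end{proof}

\begin{thebibliography}{ACNS82}

\bibitem[AAKS04]{AAKS04} O.~Aichholzer, F.~Aurenhammer, H.~Krasser, and B.~Speckmann. Convexity minimizes pseudo-triangulations. \emph{Comput. Geom.}, 28:3--10, 2004.

\bibitem[ACNS82]{ACNS82} M.~Ajtai, V.~Chv\'atal, M.~Newborn, and E.~Szemer\'edi. Crossing-free subgraphs. \emph{Ann. Discrete Math.}, 12:9--12, 1982.

\bibitem[AOSS08]{AOSS08} O.~Aichholzer, D.~Orden, F.~Santos, and B.~Speckmann. On the number of pseudo-triangulations of certain point sets. \emph{J. Combin. Theory Ser. A}, 115:254--278, 2008.

\bibitem[Ath11]{Ath11} C.~A. Athanasiadis. Some combinatorial properties of flag simplicial pseudomanifolds and spheres. \emph{Ark. Mat.}, 49:17--29, 2011.

\bibitem[BSS13]{BSS13} M.~Ben-Ner, A.~Schulz, and A.~Sheffer. On numbers of pseudo-triangulations. \emph{Comput. Geom.}, 46:688--699, 2013.

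\bibitem[Che89]{Che89} L.~P. Chew. Constrained Delaunay triangulations. \emph{Algorithmica}, 4:97--108, 1989.

\bibitem[CM25]{CM25} C.~Ceballos and M.~M\"uller. Geometric realizations of $\nu$-associahedra via brick polyhedra. arXiv:2503.10477, 2025.

\bibitem[GKZ94]{GKZ94} I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky. \emph{Discriminants, resultants, and multidimensional determinants}. Birkh\"auser, 1994.

\bibitem[GNT00]{GNT00} A.~Garc\'ia, M.~Noy, and J.~Tejel. Lower bounds on the number of crossing-free subgraphs of $K_N$. \emph{Comput. Geom.}, 16:211--221, 2000.

\bibitem[HSS+13]{HSS+13} M.~Hoffmann, A.~Schulz, M.~Sharir, A.~Sheffer, C.~D. T\'oth, and E.~Welzl. Counting plane graphs: flippability and its applications. In \emph{Thirty essays on geometric graph theory}, pages 303--325. Springer, 2013.

\bibitem[JS23]{JS23} D.~Jahn and C.~Stump. Bruhat intervals, subword complexes and brick polyhedra for finite Coxeter groups. \emph{Math. Z.}, 304:Paper No.~24, 2023.

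\bibitem[Kas67]{Kas67} P.~W. Kasteleyn. Graph theory and crystal physics. In \emph{Graph theory and theoretical physics}, pages 43--110. Academic Press, 1967.

\bibitem[LL86]{LL86} D.~T. Lee and A.~K. Lin. Generalized Delaunay triangulation for planar graphs. \emph{Discrete Comput. Geom.}, 1:201--217, 1986.

\bibitem[NM80]{NM80} M.~Newborn and W.~O.~J. Moser. Optimal crossing-free Hamiltonian circuit drawings of $K_n$. \emph{J. Combin. Theory Ser. B}, 29:13--26, 1980.

\bibitem[OS05]{OS05} D.~Orden and F.~Santos. The polytope of non-crossing graphs on a planar point set. \emph{Discrete Comput. Geom.}, 33:275--305, 2005.

\bibitem[PP12]{PP12} V.~Pilaud and M.~Pocchiola. Multitriangulations, pseudotriangulations and primitive sorting networks. \emph{Discrete Comput. Geom.}, 48:142--191, 2012.

\bibitem[PV96]{PV96} M.~Pocchiola and G.~Vegter. Pseudo-triangulations: theory and applications. In \emph{Proc. 12th Symposium on Computational Geometry}, pages 291--300, 1996.

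\bibitem[Rei03]{Rei03} D.~Reimer. An average set size theorem. \emph{Combin. Probab. Comput.}, 12:89--93, 2003.

\bibitem[RSS08]{RSS08} G.~Rote, F.~Santos, and I.~Streinu. Pseudo-triangulations---a survey. \emph{Contemp. Math.}, 453:343--410, 2008.

\bibitem[RW23]{RW23} D.~Rutschmann and M.~Wettstein. Chains, Koch chains, and point sets with many triangulations. \emph{J. ACM}, 70(3), 2023.

\bibitem[SS03]{SS03} F.~Santos and R.~Seidel. A better upper bound on the number of triangulations of a planar point set. \emph{J. Combin. Theory Ser. A}, 102:186--193, 2003.

\bibitem[SS11]{SS11} M.~Sharir and A.~Sheffer. Counting triangulations of planar point sets. \emph{Electron. J. Combin.}, 18(1):Paper 70, 2011.

\bibitem[SSW13]{SSW13} M.~Sharir, A.~Sheffer, and E.~Welzl. Counting plane graphs: perfect matchings, spanning cycles, and Kasteleyn's technique. \emph{J. Combin. Theory Ser. A}, 120:777--794, 2013.

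\bibitem[Str05]{Str05} I.~Streinu. Pseudo-triangulations, rigidity and motion planning. \emph{Discrete Comput. Geom.}, 34:587--635, 2005.

\bibitem[SW06]{SW06} M.~Sharir and E.~Welzl. Random triangulations of planar point sets. In \emph{Proc. 22nd Symposium on Computational Geometry}, pages 273--281, 2006.

\end{thebibliography}

\end{document}
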